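\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\ze}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}

\title[Weighted estimates for the Bochner--Riesz operator]
{Vinogradov's method and weighted estimates for the Bochner--Riesz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{42B15, 42B20, 42B25, 11L07}
\keywords{$A_p$ weights, Bochner--Riesz operator, dyadic operators,
Vinogradov's mean value theorem, Remez inequality}

\begin{abstract}
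We prove the weighted inequality
\[ \|B\|_{L^2(w)}\le C_n\,[w]_{A_2}^{\frac32-\frac1{2d+4}}
\log^{3/2}(e[w]_{A_2}),\qquad d=2\lfloor n/2\rfloor, \]
where $B$ is the Bochner--Riesz operator at the critical index on
$\re^n$, $n\ge2$. In dimensions two and three the exponent is $11/8$.
This is below the exponent $3/2$ which is sharp for rough singular
integrals. The proof rests on a version of Vinogradov's method in which
the integers are replaced by arbitrary well-distributed measures.

We also show that the problem is in part arithmetic: every bound with an
exponent below $3/2$ implies cancellation in very short exponential sums
over a lattice.
\end{abstract}


\maketitle

\section{Introduction}

The Bochner--Riesz operator at the critical index,
\[ \widehat{Bf}(\xi)=(1-|\xi|^2)_+^{(n-1)/2}\,\widehat f(\xi),
\qquad \xi\in\re^n,\quad n\ge2, \]
has a kernel of the same size as a Calder\'on--Zygmund kernel, but
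differentiating the kernel does not improve its decay. Nevertheless $B$
is of weak type $(1,1)$, by a theorem of Christ~\cite{Christ}, and it
satisfies the same qualitative weighted estimates as a singular
integral, by work of Shi and Sun~\cite{SS} and Vargas~\cite{Vargas}. We
are interested in how its norm on $L^p(w)$ depends on
\[ [w]_{A_p}=\sup_I\,\av{w}{I}\,\av{w^{1-p'}}{I}^{\,p-1}, \]
where $I$ runs over all cubes and $\av{f}{I}$ is the mean of $f$ on $I$.

For smooth operators the answer is known. Cruz-Uribe, Martell and
P\'erez~\cite{CMP} used local mean oscillation to give a short proof of
the bound $\|T\|_{L^2(w)}\le C[w]_{A_2}$ for the operators that can be
approximated by Haar shifts, and Hyt\"onen~\cite{Hy} proved this bound
for all Calder\'on--Zygmund operators. The two standard operators just
outside this theory are the rough homogeneous singular integrals and
$B$. Both satisfy a quadratic bound: see Hyt\"onen, Roncal and
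Tapiola~\cite{HRT}, Conde-Alonso, Culiuc, Di Plinio and Ou~\cite{CCDO},
and Li, P\'erez, Rivera-R\'{\i}os and Roncal~\cite{LPRR}. For rough
singular integrals the sharp exponent has recently been shown to be
$3/2$~\cite{rough}.

For $B$ the exponent is at least $1$~\cite{LPR}. The quadratic bound is
the best we have found in print, but the interpolation argument
of~\cite{HRT} gives $3/2$ with little effort (see \eqref{eqn:tail}
below). That argument uses only the size of the dyadic pieces of the
kernel and the decay of their $L^2$ norms, and with this information
alone $3/2$ cannot be improved (Remark~\ref{rem:chirp}). We show that
the true exponent for $B$ is strictly smaller. Throughout the paper
\[ d=2\lfloor n/2\rfloor,\qquad \gamma=\frac{d+1}{d+2}. \]

\begin{theorem}\label{thm:main}
Let $n\ge2$. Then for every $w\in A_2$,
\[ \|B\|_{L^2(w)}\le C_n\,[w]_{A_2}^{\frac32-\frac1{2d+4}}
\log^{3/2}(e[w]_{A_2}). \]
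\end{theorem}

Sharp extrapolation~\cite{Duo} carries this to the other exponents.

\begin{corol}\label{cor:p}
Let $1<p<\infty$. Then for every $w\in A_p$,
\[ \|B\|_{L^p(w)}\le C_{n,p}\,
[w]_{A_p}^{\left(\frac32-\frac1{2d+4}\right)\max\left(1,\frac1{p-1}\right)}
\log^{3/2}(e[w]_{A_p}). \]
\end{corol}

The new ingredient is an unweighted estimate at a single scale. Let
$Q_0=[0,1)^n$.

\begin{theorem}\label{thm:bilinear}
There is a constant $A_n$ with the following property. Let $R\ge16$ and
\[ L(R)=A_n(\log R)^{\gamma}(\log\log R)^{1-\gamma}. \]
Let $f,g$ be supported in $Q_0$, and suppose that $\av{|f|}{I}\le1$ and
$\av{|g|}{I}\le1$ for every dyadic cube $I$ of side at least
$2^{-L(R)}$. If $a$ is Lipschitz and vanishes for $|x|<1/12$, then
\[ \left|\iint e^{iR|x-y|}a(x-y)f(y)g(x)\,dy\,dx\right|
\le\frac{C_{n,a}}{(\log R)^2}. \]
\end{theorem}

The length $2^{-L(R)}$ is larger than every fixed negative power of $R$
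when $R$ is large, and nothing is assumed about $f$ and $g$ on smaller
cubes. They may be close to sums of point masses, placed at will in
relation to the wavelength $1/R$. So neither stationary phase nor $L^2$
orthogonality applies.

Instead we follow the method of Vinogradov and Korobov for the zeta
function (see~\cite[Chapter~8]{IK}): a Taylor expansion of high degree,
H\"older's inequality, and a mean value theorem in each variable. Our
substitute for the mean value theorem is Lemma~\ref{lemma:large}. Its
proof is modeled on the iteration of Linnik and Karatsuba, which was
extended to several variables in~\cite{ACK,PPW}, and it uses a
dichotomy in the spirit of Bourgain and Guth~\cite{BG}. The difference
from the arithmetic setting is that our measures have no additive
structure and cannot be restricted to lines.

Theorem~\ref{thm:main} falls short of the linear bound, and we do not
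know the sharp exponent. Our last result explains why exponential sums
have to enter, and indicates how hard the remaining gap is. Let
$\omega=(\frac12,\dots,\frac12)$.

\begin{prop}\label{prop:converse}
Suppose that $\|B\|_{L^2(w)}\le C[w]_{A_2}^{\alpha}$ for all $w\in A_2$,
where $\alpha\ge1$. Then for all $t\ge3$ and all integers $1\le X\le t$,
\[ \bigg|\sum_{m\in\ze^n}
\frac{\cos\big(t|m+\omega|-\frac{n\pi}2\big)}{|m+\omega|^n}
\prod_{i=1}^n\Big(1-\frac{|m_i|}X\Big)_+\bigg|
\le C'(\log t)^{\alpha-\frac12}. \]
\end{prop}

The trivial bound for this sum is $\log t$. For the analogous sum
$\sum_{m\le t}m^{-1-it}$, the best exponent of $\log t$ known to us is
the $2/3$ of Vinogradov and Korobov. Any $\alpha<7/6$ would give a
smaller exponent for the sums above.

The paper is arranged as follows. Section~\ref{section:poly} collects
the facts we need about polynomials. In Section~\ref{section:large} we
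estimate the set of polynomial phases that correlate with a
well-distributed measure, and in Section~\ref{section:bilinear} we
deduce Theorem~\ref{thm:bilinear}. Theorem~\ref{thm:main} is proved in
Section~\ref{section:main} and Proposition~\ref{prop:converse} in
Section~\ref{section:converse}.

\section{Polynomials}
\label{section:poly}

The constants $C,c>0$ depend only on $n$ unless we say otherwise, and
they may change from line to line. Polynomials have real coefficients.

Let $V$ be the space of all polynomials on $\re^n$ if $n$ is even, and
the space of polynomials with $\Delta^{(n+1)/2}p=0$ if $n$ is odd. It is
invariant under translations and under $x\mapsto-x$, and it is the
direct sum of its homogeneous parts $V_i$. Let
$V^N=V_0\oplus\dots\oplus V_N$. Since the Laplacian maps polynomials
onto polynomials, lowering the degree by two,
\begin{equation}\label{eqn:dim}
cN^d\le\dim V^N\le CN^d,\qquad N\ge1 .
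\end{equation}
The reason for this definition is the identity
\begin{equation}\label{eqn:laplace}
\Delta^j|x|=\prod_{i=0}^{j-1}(1-2i)(n-1-2i)\;|x|^{1-2j},\qquad x\ne0 .
\end{equation}
It shows that the Taylor polynomials of $|x|$ about any point other than
the origin belong to $V$.

We use the Fischer inner product $\langle p,q\rangle=(q(\partial)p)(0)$,
its norm $\|p\|$, and the corresponding Lebesgue measure on $V^N$. The
spaces $V_i$ are mutually orthogonal. Cubes in $V^N$ refer to a fixed
orthonormal basis made of bases of the $V_i$. If $p$ has degree at most
$N\ge2$, and $I$ is a cube of side $r\le1$ in the ball $|x|\le4n$, then
comparing coefficients gives
\begin{equation}\label{eqn:norms}
c\sup_I|p|\le\|p\|\le N^{CN}r^{-N}\sup_I|p| .
\end{equation}

Define $F_i(u)\in V_i$ by $\langle p,F_i(u)\rangle=p(u)$ for $p\in V_i$.
This is the projection of $(u\cdot x)^i/i!$ onto $V_i$, so
\[ F_i(\lambda u)=\lambda^iF_i(u),\qquad \|F_i(u)\|\le|u|^i/\sqrt{i!}. \]
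The map $F=F_0+\dots+F_N$ and its first two derivatives are bounded on
bounded sets, uniformly in $N$.

Our first lemma is a case of Yomdin's Remez inequality for discrete
sets~\cite{Yomdin}.

\begin{lemma}\label{lemma:remez}
Suppose that $Z\subset Q_0$ meets at least $\eta2^{nb}$ dyadic cubes of
side $2^{-b}$, where $\eta\ge CN2^{-b}$. Then every polynomial $p$ of
degree at most $N$ satisfies
$\sup_{Q_0}|p|\le(C/\eta)^N\sup_Z|p|$.
\end{lemma}

\begin{proof}
Let $\delta>\sup_Z|p|$. By Wongkew's bound for the volume of a
neighborhood of a real variety~\cite{Wongkew}, the cubes of side
$2^{-b}$ in $Q_0$ that meet $\{p^2=\delta^2\}$ have total measure at
most $CN2^{-b}\le\eta/2$. The other cubes that meet $Z$ are contained in
$\{|p|<\delta\}$, because they are connected. Now apply the inequality
$\sup_{Q_0}|p|\le(4n/|E|)^N\sup_E|p|$, $E\subset Q_0$, of Brudnyi and
Ganzburg~\cite{BrG}.
\end{proof}

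The next lemma says that the derivatives of $|x|$ are quantitatively
independent. It has no analogue for a polynomial phase.

\begin{lemma}\label{lemma:nondeg}
Let $q\in V^M$, $M\ge2$, and let $I$ be a cube of side $r\le1$ in
$\{0<|x|\le4n\}$. Then
\[ \sup_{x\in I}\big|\,q(\partial)|x|\,\big|\ge M^{-CM}r^{2M}\|q\| . \]
\end{lemma}

\begin{proof}
Write $q=\sum_{2j+l\le M}|x|^{2j}h_{j,l}$, with $h_{j,l}$ harmonic and
homogeneous of degree $l$. If $n$ is odd, only $j\le(n-1)/2$ occurs.
Thus for every $j$ that occurs, the coefficient in \eqref{eqn:laplace}
is a nonzero integer. For $h$ harmonic and homogeneous of degree $l$,
Hobson's formula gives
\[ h(\partial)|x|^\beta
=\beta(\beta-2)\cdots(\beta-2l+2)\,h(x)|x|^{\beta-2l}. \]
We apply it with the odd integer $\beta=1-2j$ and get
\[ P(x):=|x|^{2M-1}\,q(\partial)|x|
=\sum_{j,l}e_{j,l}\,|x|^{2(M-j-l)}h_{j,l}(x), \]
where the $e_{j,l}$ are nonzero integers. So $P$ is a polynomial of
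degree at most $2M$. The terms in this sum are mutually orthogonal, as
are the terms in the expansion of $q$. Moreover,
\[ \big\||x|^{2i+2}h\big\|^2=2(i+1)(2i+2l+n)\big\||x|^{2i}h\big\|^2 . \]
Hence $\|P\|^2\ge\sum\|h_{j,l}\|^2\ge M^{-CM}\|q\|^2$, and the lemma
follows from \eqref{eqn:norms}.
\end{proof}

We also need two standard Fourier inequalities. Let $m$ be a complex
measure on $\re^D$ with total variation at most $1$, and let
$\mathcal Q(m,T)$ be the supremum of $|m|(I)$ over cubes $I$ of side
$1/T$. Then
\begin{gather}
\int_{[-T,T]^D}|\widehat m|^2\le C^DT^D\,\mathcal Q(m,T),
\label{eqn:sieve}\\
\mathcal Q(m,T)\le C^DT^{-D}\int_{[-T,T]^D}|\widehat m|
\qquad\text{if }m\ge0 .\label{eqn:esseen}
\end{gather}
For the first, convolve $m$ with the normalized characteristic function
of a cube of side $1/T$ and use Plancherel's theorem. For the second,
integrate a translate of a product of Fej\'er kernels against $m$.

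\section{Large values of polynomial exponential integrals}
\label{section:large}

The ball of radius $2^{3S}$ in $V^N$ has measure about $2^{3SD}$, where
$D=\dim V^N$. The following lemma shows that the phases in this ball
which correlate with a well-distributed measure form a far smaller set.

\begin{lemma}\label{lemma:large}
Given $\kappa>0$, there exist $K\ge4$ and $0<\eps\le1/4$, depending only
on $n$ and $\kappa$, with the following property. Let $N$ and $b$ be
integers such that $N$ and $b/\log N$ are sufficiently large. Put
$G=bN$ and $D=\dim V^N$, and suppose that
\[ G\le S,\qquad KS\le GN\le4KS . \]
Let $\nu$ be a complex measure on $Q_0$ such that $|\nu|(I)\le|I|$ for
every dyadic cube $I$ of side at least $2^{-2G}$. Then
\[ \Big|\Big\{p\in V^N:\ \|p\|\le2^{3S},\
\Big|\int e^{ip}\,d\nu\Big|\ge2^{-\eps^2G}\Big\}\Big|
\le2^{\kappa SD}. \]
\end{lemma}

\begin{proof}
We choose $K$ and $\eps$ at the end. Put $\theta=2^{-\eps^2G}$ and
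$t=\lceil3\eps G\rceil$, so that $b\le t\le G$. Let
\[ V'=V_1\oplus\dots\oplus V_N,\qquad F'=F_1+\dots+F_N,\qquad
E=\sum_{i=1}^Ni\dim V_i\le ND . \]
Since $b/\log N$ is large, we may absorb factors $N^{CN}$ into
$2^{\eps G}$. The plan is to attach to each $p$ a list of small cubes on
which $e^{ip}$ still correlates with $\nu$, and then to count the $p$
with a given list by orthogonality.

\medskip

\emph{Step 1: a chain of cubes.} Fix $p$ in the set to be estimated. For
dyadic cubes of side at least $2^{-2G}$ define
\[ \beta(I)=\frac1{|I|}\Big|\int_Ie^{ip}\,d\nu\Big|\le1 . \]
Then $\beta(I)$ is at most the mean of $\beta$ over any generation of
descendants of $I$. Let $I_0=Q_0$. For $0\le r<N$, let $I_{r+1}$ be a
descendant of $I_r$ of side $2^{-b(r+1)}$ on which $\beta$ is largest.
Thus
\[ \theta\le\beta(I_0)\le\dots\le\beta(I_N)\le1 . \]
Call $r$ \emph{broad} if $\beta(I_{r+1})\le2^{\eps b}\beta(I_r)$. At
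most $\eps^2G/(\eps b)=\eps N$ indices are not broad. Let $u^*$ be the
lower left corner of $I_N$.

\medskip

\emph{Step 2: cubes in general position.} Fix a broad $r$. A proportion
at least $\eta=2^{-\eps b-1}$ of the descendants of $I_r$ of side
$2^{-b(r+1)}$ satisfy $\beta\ge\beta(I_r)/2$. Inside each of them choose
a dyadic cube of side $2^{-br-t}$ with $\beta\ge\theta/2$. Let $Z$ be
the image of the set of centers of these cubes under the map
$u\mapsto2^{br}(u-u^*)$. This map takes $I_r$ to a unit cube which
contains the origin.

Let $q\in V'$. Since $q(0)=0$, \eqref{eqn:norms} and
Lemma~\ref{lemma:remez}, applied to the partial derivatives of $q$, give
\[ \max_{z\in Z,\,1\le j\le n}|\partial_jq(z)|\ge\eta^NN^{-CN}\|q\| . \]
Among the functionals $q\mapsto\partial_jq(z)$ choose $D-1=\dim V'$
whose determinant is largest in absolute value, say
$q\mapsto\partial_{j_l}q(z_l)$. By Cramer's rule every other one is a
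combination of these with coefficients in $[-1,1]$. Therefore
\[ \max_l|\partial_{j_l}q(z_l)|\ge\sigma\|q\|,
\qquad\sigma=2^{-2\eps G}. \]
In other words, the square matrix with columns $\partial_{j_l}F'(z_l)$
has least singular value at least $\sigma$.

Let $P_{r,l}$ be the cube of side $2^{-br-t}$ that corresponds to $z_l$,
and let $\widetilde P_{r,l}$ be its rescaled copy, of side $2^{-t}$. The
same cube may occur for several $l$. Consider the map
\[ (y_1,\dots,y_{D-1})\mapsto\sum_lF'(y_l),
\qquad y_l\in\widetilde P_{r,l}. \]
Freeze all coordinates except the $j_l$-th coordinate of each $y_l$. The
derivative of the resulting map differs from the matrix above by at most
$C\sqrt D\,2^{-t}\le\sigma/2$. So this map multiplies distances by at
least $\sigma/2$. By Fubini's theorem, for every Borel set
$\Omega\subset V'$,
\begin{equation}\label{eqn:preimage}
\Big|\Big\{(y_l)\in\prod_l\widetilde P_{r,l}:\
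\sum_lF'(y_l)\in\Omega\Big\}\Big|\le(2/\sigma)^D|\Omega| .
\end{equation}

We call the cube $I_N$, together with the set of broad indices and the
list of all the cubes $P_{r,l}$, the \emph{configuration} of $p$. The
number of configurations is at most
\[ 2^{nG}\,2^N\,2^{ntND}\le2^{C\eps GND}. \]

\medskip

\emph{Step 3: concentration.} Fix a configuration that occurs. On
$\prod_{r,l}P_{r,l}$ take the product of the measures
$|P_{r,l}|^{-1}\nu|_{P_{r,l}}$, each of which has total variation at
most $1$. Let $m$ be the image of this product under the map
\[ (u_{r,l})\mapsto\Xi=\sum_{r,l}F'(u_{r,l}-u^*)\in V'. \]
Let $\mathcal B=\{\Xi\in V':\|\Xi_i\|\le2^{-Gi},\ 1\le i\le N\}$, where
$\Xi_i$ is the component in $V_i$. We claim that for every $\Xi^0$,
\begin{equation}\label{eqn:concentration}
|m|(\Xi^0+\mathcal B)\le2^{-GE+C\eps GND}.
\end{equation}

Fix a broad $r$, and fix the variables $u_{r',l}$ with $r'<r$. The
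variables with $r'>r$ lie in $I_{r+1}$, as does $u^*$. So their total
contribution to $\Xi_i$ has norm at most $CND\,2^{-b(r+1)i}$. Also
$2^{-Gi}\le2^{-b(r+1)i}$. Put $y_l=2^{br}(u_{r,l}-u^*)$. By homogeneity,
the condition $\Xi\in\Xi^0+\mathcal B$ forces
\begin{equation}\label{eqn:step}
\Big\|\sum_lF_i(y_l)-c_i\Big\|\le CND\,2^{-bi},\qquad1\le i\le N,
\end{equation}
where the $c_i$ depend only on $\Xi^0$ and the variables already fixed.

If each $y_l$ moves within a cube of side $2^{-G}$, then
\eqref{eqn:step} persists with a larger $C$. Such a cube comes from a
cube of side at least $2^{-2G}$ in the original variable. So the total
variation of the $l$-th factor gives it mass at most $2^{nt}$ times its
volume. By \eqref{eqn:preimage}, the set \eqref{eqn:step} therefore has
mass at most
\[ 2^{ntD}\,(2/\sigma)^D\,(CND)^D\,2^{-bE}\le2^{-bE+C\eps GD}. \]
We integrate in the groups of variables one at a time, beginning with
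the largest $r$. There are between $(1-\eps)N$ and $N$ groups, and
$E\le ND$. This proves \eqref{eqn:concentration}.

\medskip

\emph{Step 4: orthogonality.} The map
$p\mapsto\widetilde p=p(\cdot+u^*)$ is a unipotent linear map of $V^N$,
so it preserves measure. If $\|p\|\le2^{3S}$, then
$\|\widetilde p\|\le T:=2^{4S}$ by \eqref{eqn:norms}. If $p$ has the
given configuration and $\widetilde p\,'$ is the component of
$\widetilde p$ in $V'$, then
\[ \Big|\int e^{i\langle\widetilde p\,',\Xi\rangle}\,dm(\Xi)\Big|
=\prod_{r,l}\beta(P_{r,l})\ge(\theta/2)^{ND}\ge2^{-C\eps GND}. \]
A cube of side $1/T$ in $V'$ is covered by at most
$\prod_{i=1}^N\big(CD(1+2^{Gi}/T)\big)^{\dim V_i}$ translates of
$\mathcal B$. Now apply Chebyshev's inequality, \eqref{eqn:sieve} and
\eqref{eqn:concentration}. The constant term of $\widetilde p$
contributes a factor $2T$. After summing over the configurations, we
find that the set in the statement has measure at most
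\[ 2^{C\eps GND}\prod_{i=0}^N\big(1+2^{4S-Gi}\big)^{\dim V_i}. \]
For $i>4S/G$ we have $1+2^{4S-Gi}\le2$. Since $1\le S/G\le N/K$,
\eqref{eqn:dim} shows that the $V_i$ with $i\le4S/G$ have total
dimension at most $CK^{-d}D$. As $GN\le4KS$, the measure is at most
\[ 2^{C(\eps K+K^{-d})SD+D}. \]
To finish, take $K$ large and then $\eps$ small.
\end{proof}

\section{The proof of Theorem~\ref{thm:bilinear}}
\label{section:bilinear}

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
We may assume that $S=\log_2R$ is as large as we wish. By
\eqref{eqn:dim} there is $c_0>0$ such that
$\dim V^{\lfloor N/100\rfloor}\ge c_0\dim V^N$ for all large $N$. Let
$K$ and $\eps$ be given by Lemma~\ref{lemma:large} with
$\kappa=c_0/20$. With a constant $A$ to be fixed below, put
\begin{gather*}
G_0=A\,S^\gamma(\log S)^{1-\gamma},\qquad N=\lceil KS/G_0\rceil,\qquad
b=\lceil G_0/N\rceil,\\
G=bN,\qquad s=\lceil3S/N\rceil,\qquad D=\dim V^N,\qquad
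\theta=2^{-\eps^2G}.
\end{gather*}
For large $S$ we have $G_0\le G\le2G_0$ and $s\le4S/N\le G$. Also
$N\to\infty$, $N\le S^{1/3}$ and $b\ge S^{1/3}$. Thus the hypotheses of
Lemma~\ref{lemma:large} on the parameters hold, and the quantities
$N^{CN}$ and $2^G$ are $2^{o(S)}$. We take $A_n$ so large that
$L(R)\ge s+2G$.

\medskip

\emph{Reduction to a polynomial phase.} Divide $Q_0$, in each variable,
into dyadic cubes of side $2^{-s}$. On a pair of cubes with corners
$x_0$ and $y_0$, replace $a(x-y)$ by $a(z)$, where $z=x_0-y_0$. The
total error is $O(2^{-s})=O(S^{-2})$, and only the pairs with
$|z|\ge1/12$ remain. Fix such a pair, write $x=x_0+2^{-s}u$ and
$y=y_0+2^{-s}v$, and put
\[ d\mu(u)=g(x_0+2^{-s}u)\,du,\qquad d\nu(v)=f(y_0+2^{-s}v)\,dv
\qquad\text{on }Q_0 . \]
Both $|\mu|$ and $|\nu|$ satisfy the hypothesis of
Lemma~\ref{lemma:large}.

The phase is $\phi(u-v)$, where $\phi(u)=R\,|z+2^{-s}u|$. Let
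$\Psi\in V^N$ be the Taylor polynomial of $\phi$ of degree $N$ at the
origin. The function $|z+\cdot|$ is holomorphic and bounded on a
polydisc whose radius depends only on $n$. Hence on the polydisc of
radius $3$,
\begin{equation}\label{eqn:taylor}
|\phi-\Psi|\le CR\,(C2^{-s})^{N+1}\le2^{-3S/2}.
\end{equation}
It is therefore enough to show that
\begin{equation}\label{eqn:goal}
\Big|\iint e^{i\Psi(u-v)}\,d\mu(u)\,d\nu(v)\Big|\le S^{-2}.
\end{equation}
Suppose that this fails.

\medskip

\emph{H\"older's inequality.} Let $k=\lceil2SD/(\eps^2G)\rceil$. By
\eqref{eqn:dim}, $k\le C(K,\eps)(S/G)^{d+1}$. Since
$G^{d+2}\ge A^{d+2}S^{d+1}\log S$, we can fix $A$, depending only on
$n$, so that
\[ S^{-4k}\ge4\theta . \]
For $\mathbf u\in Q_0^{2k}$ let
\[ \Xi(\mathbf u)=\sum_{j=1}^k\big(F(u_j)-F(u_{k+j})\big)\in V^N, \]
and let $m$ be the image of $|\mu|^{\otimes2k}$ under $\Xi$. Define a
linear map $\mathcal A$ of $V^N$ into itself by
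\[ (\mathcal Aq)(v)=\langle\Psi(\cdot-v),q\rangle
=\big(q(\partial)\Psi\big)(-v). \]
By \eqref{eqn:norms}, $\|\mathcal A\|\le2^{3S/2}$. Since
$\Psi(\cdot-v)\in V^N$, we have $(\mathcal AF(u))(v)=\Psi(u-v)$. Thus
H\"older's inequality in $v$ gives
\[ 4\theta\le\int\Big|\int e^{i\Psi(u-v)}\,d\mu(u)\Big|^{2k}d|\nu|(v)
\le\int\Big|\int e^{i\mathcal A\Xi}\,d|\nu|\Big|\,dm(\Xi). \]
The measure $m$ has mass at most $1$ and is supported in
$\|\Xi\|\le Ck$. Consequently
\begin{equation}\label{eqn:lower}
m(\mathcal A^{-1}\Sigma)\ge2\theta,\quad\text{where}\quad
\Sigma=\Big\{p:\|p\|\le2^{2S},\
\Big|\int e^{ip}\,d|\nu|\Big|\ge2\theta\Big\}.
\end{equation}
We will contradict this by showing that $\Sigma$ is small, that $m$ is
spread out, and that $\mathcal A$ expands in many directions.

\medskip

\emph{The set $\Sigma$ is small.} Every $p$ within distance $c\theta$ of
$\Sigma$ belongs to the set in Lemma~\ref{lemma:large} for the measure
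$|\nu|$. By comparing volumes, a maximal $c\theta$-separated subset of
$\Sigma$ has at most $2^{\kappa SD}(CD/\theta)^D$ points. So $\Sigma$ is
covered by $2^{2\kappa SD}$ balls of radius $1$.

\medskip

\emph{The measure $m$ is spread out.} We have
$|\widehat m(p)|=|\int e^{ip}\,d|\mu||^{2k}$. Let $T=2^{2S}$. By
Lemma~\ref{lemma:large} and the choice of $k$,
\[ \int_{[-T,T]^D}|\widehat m|
\le2^{\kappa SD}+(2T)^D\theta^{2k}\le2^{\kappa SD}+1 . \]
By \eqref{eqn:esseen}, every cube $I\subset V^N$ of side $2^{-2S}$
satisfies
\begin{equation}\label{eqn:spread}
m(I)\le2^{2\kappa SD}|I| .
\end{equation}

\medskip

\emph{The map $\mathcal A$ expands.} Let $M=\lfloor N/100\rfloor$. We
claim that
\begin{equation}\label{eqn:expand}
\|\mathcal Aq\|\ge2^{S/2}\|q\|,\qquad q\in V^M .
\end{equation}
By \eqref{eqn:taylor} and Cauchy's estimates, for $v\in Q_0$ the value
$(\mathcal Aq)(v)$ differs by at most $2^{-S}\|q\|$ from
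\[ \big(q(\partial)\phi\big)(-v)
=R\,\big(\widetilde q(\partial)|\cdot|\big)(z-2^{-s}v),
\qquad\widetilde q(x)=q(2^{-s}x). \]
Here $\widetilde q\in V^M$ and $\|\widetilde q\|\ge2^{-sM}\|q\|$. By
Lemma~\ref{lemma:nondeg}, the supremum of this function on $Q_0$ is at
least $R\,M^{-CM}2^{-3sM}\|q\|$. Since $3sM\le S/8$,
\eqref{eqn:expand} follows from \eqref{eqn:norms}.

\medskip

\emph{Conclusion.} Fix $p_0\in V^N$. Take a grid of cubes of side
$2^{-2S}$, and consider those that meet
\[ \{\Xi:\|\Xi\|\le Ck,\ \|\mathcal A\Xi-p_0\|\le1\}. \]
They are contained in
\[ \Omega=\{\Xi:\|\Xi\|\le Ck+1,\ \|\mathcal A\Xi-p_0\|\le2\}. \]
By \eqref{eqn:expand}, every section of $\Omega$ parallel to $V^M$ has
diameter at most $4\cdot2^{-S/2}$. Hence
$|\Omega|\le(Ck)^D2^{-c_0SD/2}$, and \eqref{eqn:spread} gives
\[ m\{\Xi:\|\mathcal A\Xi-p_0\|\le1\}\le2^{3\kappa SD-c_0SD/2}. \]
Summing over the balls that cover $\Sigma$, we get
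\[ m(\mathcal A^{-1}\Sigma)\le2^{5\kappa SD-c_0SD/2}=2^{-c_0SD/4}. \]
Since $\theta\ge2^{-S}$ and $D$ is large, this contradicts
\eqref{eqn:lower}. So \eqref{eqn:goal} holds and the theorem is proved.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{section:main}

Theorem~\ref{thm:bilinear} says that a cube contributes very little
unless one of the two functions concentrates a short distance below it.
We first show that such cubes satisfy a packing condition, and then
estimate the dyadic operator they define. In this section $w\in A_2$,
$\sigma=w^{-1}$ and $W=[w]_{A_2}$.

Fix a dyadic lattice $\D$ and an integer $L\ge1$. Given $f$ and
$I\in\D$, let $E_I(f)$ be the union of the cubes $I'\in\D$ such that
\[ I'\subset I,\qquad\ell(I')\ge2^{-L}\ell(I),\qquad
\av{|f|}{I'}>4\av{|f|}{I}. \]
Define
\[ \alpha_I(f)=\int_{E_I(f)}|f|\Big/\int_I|f|, \]
with $\alpha_I(f)=0$ if $f$ vanishes on $I$. Let $\mathcal S(f)$ be the
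family of cubes $I\in\D$ such that
$\av{|f|}{I}\ge W^{-4}\av{|f|}{P}$ whenever $I\subset P\in\D$.

\begin{lemma}\label{lemma:packing}
For every $P\in\D$,
\[ \sum_{I\in\mathcal S(f),\,I\subset P}\alpha_I(f)|I|
\le CL\log(eW)\,|P| . \]
\end{lemma}

\begin{proof}
Let $U(I)=|I|\av{|f|}{I}^{1/2}$. Let $\delta(I)$ be $U(I)$ minus the sum
of $U$ over the $L$-th generation of descendants of $I$. Write
$\alpha=\alpha_I(f)$ and $\tau=|E_I(f)|/|I|$, so that
$\tau\le\alpha/4$. The set $E_I(f)$ is a union of cubes of that
generation. Applying the Cauchy--Schwarz inequality on this set and on
its complement, we get
\[ \frac{\delta(I)}{U(I)}
\ge1-\sqrt{\tau\alpha}-\sqrt{(1-\tau)(1-\alpha)}
\ge\tfrac12\big(\sqrt\alpha-\sqrt\tau\big)^2\ge\frac\alpha8 . \]
The sum of $U$ over the $j$-th generation of a cube $P'$ decreases with
$j$. So by telescoping, $\sum_{I\subset P'}\delta(I)\le L\,U(P')$.

For $k\in\ze$, let $\mathcal S_k$ consist of the cubes
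$I\in\mathcal S(f)$ with $I\subset P$ and $2^k\le\av{|f|}{I}<2^{k+1}$.
Apply the last inequality to the maximal cubes $P'$ of $\mathcal S_k$.
This gives
\[ \sum_{I\in\mathcal S_k}\alpha_I(f)|I|\le CL\sum_{P'}|P'|
\le CL\,|P|\min\big(1,2^{-k}\av{|f|}{P}\big). \]
The family $\mathcal S_k$ is empty unless $2^{k+1}>W^{-4}\av{|f|}{P}$,
and summing in $k$ completes the proof.
\end{proof}

\begin{lemma}\label{lemma:dyadic}
Let $0\le a_I\le1$ for $I\in\D$. Suppose that $a_I\ne0$ for at most $H$
different side lengths, and that $\sum_{I\subset P}a_I|I|\le\Lambda|P|$
for every $P\in\D$. Then
\[ \sum_Ia_I\av{|f|}{I}\av{|g|}{I}|I|
\le C\,(W\Lambda H)^{1/2}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)} . \]
\end{lemma}

\begin{proof}
By the testing theorem for positive dyadic operators~\cite{NTV,LSU}, the
inequality holds with constant $C\mathcal T$ provided that for all
$P\in\D$,
\[ \int_P\Big(\sum_{I\subset P}a_I\av{\sigma}{I}\chi_I\Big)^2w\,dx
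\le\mathcal T^2\sigma(P), \]
and that the same is true with $w$ and $\sigma$ interchanged. The
integral is at most
\[ 2\sum_{I\subset P}a_I\av{\sigma}{I}
\sum_{I'\subset I}a_{I'}\av{\sigma}{I'}\av{w}{I'}|I'|
\le2W\Lambda\sum_{I\subset P}a_I\,\sigma(I)\le2W\Lambda H\sigma(P). \]
The other condition follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the asymptotics of Bessel functions, the kernel of $B$ is
\begin{equation}\label{eqn:kernel}
c\,\frac{\cos(|x|-\frac{n\pi}2)}{|x|^n}+O(|x|^{-n-1}),\qquad|x|\ge1 ,
\end{equation}
and it is bounded. Take a smooth dyadic partition of unity. It gives a
smooth radial function $a$, supported in $1/4\le|x|\le1$, such that the
kernel is a linear combination of $\sum_{j\ge1}K_j$, its complex
conjugate, and a function that is $O((1+|x|)^{-n-1})$, where
\[ K_j(x)=e^{i|x|}\,2^{-jn}a(2^{-j}x). \]
The last term is dominated by the Hardy--Littlewood maximal operator
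$M$, whose norm on $L^2(w)$ and on $L^2(\sigma)$ is at most $CW$ by
Buckley's theorem~\cite{Buckley}. So it suffices to estimate
$\sum_j\int(K_j*f)\,g\,dx$, where $f$ and $g$ are bounded, have compact
support, and satisfy $\|f\|_{L^2(w)}=\|g\|_{L^2(\sigma)}=1$.

\medskip

\emph{The large scales.} Here we argue as in~\cite{HRT}. If $J$ runs
over the dyadic cubes of side $2^j$, then
\begin{equation}\label{eqn:onescale}
\int(|K_j|*|f|)\,|g|\,dx\le C\sum_J\av{|f|}{3J}\av{|g|}{3J}|3J|
\le CW^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality. We also have
$\|\widehat K_j\|_\infty\le C2^{-j/2}$. To see this, use polar
coordinates; for $|\xi|\le1/2$ integrate by parts in the radius, and for
$|\xi|\ge1/2$ use the decay of the Fourier transform of surface measure.

By the sharp reverse H\"older inequality~\cite{HP},
$[w^{1+\delta}]_{A_2}\le CW^{1+\delta}$ for $\delta=c/W$. Apply
\eqref{eqn:onescale} to the weight $w^{1+\delta}$, and interpolate with
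change of measure~\cite{SW} against the unweighted bound. We obtain
\begin{equation}\label{eqn:tail}
\|K_j*f\|_{L^2(w)}\le CW^{1/2}2^{-cj/W}.
\end{equation}
Summing over all $j$ would give $CW^{3/2}$. We use \eqref{eqn:tail} only
for $j>H:=\lceil CW\log(eW)\rceil$, and these terms contribute $O(1)$.

\medskip

\emph{The remaining scales.} Let $L=\lceil L(3\cdot2^H)\rceil$, where we
may assume that $H\ge3$. Then
\[ L\le CW^\gamma\log(eW). \]
By the three lattice theorem~\cite{LN}, the cubes $3J$, with $J$ dyadic,
can be divided into $3^n$ dyadic lattices. Let $J$ have side $2^j$,
$1\le j\le H$, and let $I=3J$. We define $E_I$ and $\alpha_I$ using the
lattice that contains $I$. We claim that
\begin{multline}\label{eqn:local}
\Big|\int\big(K_j*(f\chi_J)\big)\,g\,dx\Big|\\
\le C\big(j^{-2}+\alpha_I(f)+\alpha_I(g)\big)\av{|f|}{I}\av{|g|}{I}|I| .
\end{multline}

Indeed, $K_j*(f\chi_J)$ is supported in $I$. Since $|K_j|\le C/|I|$, the
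part of $f$ on $E_I(f)$ and the part of $g$ on $E_I(g)$ are accounted
for by the terms $\alpha_I(f)$ and $\alpha_I(g)$. What is left of $|f|$
has mean at most $4\av{|f|}{I}$ on each descendant of $I$ in the first
$L$ generations, and likewise for $g$. After rescaling $I$ to $Q_0$ we
may apply Theorem~\ref{thm:bilinear}, with $R=3\cdot2^j$ and amplitude
$a(3\,\cdot)$, and this gives the term $j^{-2}$. (For $j\le2$ the
trivial bound suffices.)

Now sum \eqref{eqn:local} over $J$ and over $j\le H$. By
\eqref{eqn:onescale}, the terms with $j^{-2}$ contribute at most
$CW^{1/2}$. By symmetry it remains to estimate
\[ \sum_I\alpha_I(f)\av{|f|}{I}\av{|g|}{I}|I|, \]
where $I$ runs over $H$ generations of a single lattice. If
$I\notin\mathcal S(f)$, then $\av{|f|}{I}\le W^{-4}Mf$ on $I$. These
cubes contribute at most
\[ W^{-4}H\int Mf\,Mg\,dx\le CW^{-2}H\le C . \]
To the cubes in $\mathcal S(f)$ we apply Lemma~\ref{lemma:dyadic}, with
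$a_I=\alpha_I(f)$. By Lemma~\ref{lemma:packing} we may take
$\Lambda=CW^\gamma\log^2(eW)$. Their contribution is at most
\[ C(W\Lambda H)^{1/2}\le CW^{1+\gamma/2}\log^{3/2}(eW). \]
Since $1+\frac\gamma2=\frac32-\frac1{2d+4}$, the theorem follows.
\end{proof}

\section{The proof of Proposition~\ref{prop:converse}}
\label{section:converse}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $W=\log t$. Define a $\ze^n$-periodic weight by
\[ w_0(x)=
\begin{cases}
W^{-1/2}|x-m-\omega|^{\frac1W-n},&|x-m-\omega|<\frac1{10},\ m\in\ze^n,\\
W^{1/2}|x-m|^{n-\frac1W},&|x-m|<\frac1{10},\ m\in\ze^n,\\
1,&\text{otherwise.}
\end{cases} \]
On cubes of diameter at least $1/100$, the means of $w_0$ and $w_0^{-1}$
are both at most $CW^{1/2}$. On a smaller cube, either $w_0$ is a
multiple of a power weight with $A_2$ constant $O(W)$, or
$\sup w_0\le CW^{1/2}\inf w_0$. Hence $w(x)=w_0(x/t)$ satisfies
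$[w]_{A_2}\le CW$.

Let $m$ run over $\{1,\dots,X\}^n$. Let $f$ be the restriction of
$w^{-1}$ to the balls of radius $t^{-3}$ centered at the points $tm$.
Let $g$ be the restriction of $w$ to the balls of the same radius
centered at the points $t(m+\omega)$. Each of these balls carries the
same mass
\[ \rho=c\,t^nW^{1/2}(t^{-4})^{1/W}=c\,e^{-4}t^nW^{1/2}, \]
and $\|f\|_{L^2(w)}^2=\|g\|_{L^2(w^{-1})}^2=X^n\rho$. Let $Y$ be the sum
in the statement. By \eqref{eqn:kernel},
\[ \int Bf\,g\,dx=\rho^2X^nt^{-n}\big(cY+O(1)\big). \]
Indeed, replacing each ball by its center changes the term with index
$m$ in $Y$ by $O(t^{-3}|m+\omega|^{-n})$, and $X\le t$. It follows that
\[ |Y|\le C+CW^{-1/2}\|B\|_{L^2(w)}\le C'W^{\alpha-1/2}.\qedhere \]
\end{proof}

\begin{remark}\label{rem:chirp}
Consider convolution with $e^{i|x|^2}|x|^{-n}\chi_{\{|x|\ge1\}}$. Its
dyadic pieces have the same size as the $K_j$, and their $L^2$ norms
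also decay geometrically, so it satisfies \eqref{eqn:tail}. Use the
functions above with $t^2\in2\pi\ze$ and $X=\lfloor t\rfloor$. The phase
$t^2|m+\omega|^2$ is then constant modulo $2\pi$, and it varies by
$O(1/t)$ over each pair of balls. The sum that corresponds to $Y$ has
size $\log t$, so the norm on $L^2(w)$ is at least $cW^{3/2}$. For this
operator the exponent $3/2$ is therefore sharp. What separates it from
$B$ is Lemma~\ref{lemma:nondeg}.
\end{remark}

\end{document}
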